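\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}

\title{Navier--Stokes flows with a critical bound in terms of the distance to a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $\Omega$ be either the half space $\R^3_+=\{x_3>0\}$ or the whole space $\R^3$. We study the system
\begin{equation}\label{NS}
\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad \dv v=0,\qquad v|_{\partial\Omega}=0 .
\end{equation}
The boundary condition is void if $\Omega=\R^3$. We write $x=(x',x_3)$ and $v=(v',v_3)$. A solution on $]0,T[$ is called \emph{strong} if all derivatives of $v$ are bounded on $\Omega\times[a,b]$ whenever $0<a<b<T$. It \emph{blows up} at $T$ if $\sup|v(\cdot,t)|$ is unbounded as $t\to T$.

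Seregin and \v Sver\'ak \cite{SS} showed that a blow-up in the half space produces a non-zero \emph{mild bounded ancient solution}, either in $\R^3$ or in $\R^3_+$. In $\R^3$, this means a bounded solution $u$ on $]-\infty,0[$ whose pressure belongs to $L_\infty(BMO)$, see \cite{KNSS,SS}. In $\R^3_+$, the pressure has the form $p=p^1+p^2$. The even extension of $p^1$ lies in $L_\infty(BMO)$ and solves $\Delta p^1=-\dv\dv u\otimes u$ in $\R^3_+$ with the homogeneous Neumann condition. The function $p^2$ is harmonic and
\begin{equation}\label{p2}
|\nabla p^2|\le c\ln(2+1/x_3),\qquad \sup_{x'}|\nabla p^2|\to0\quad\text{as }x_3\to\infty .
\end{equation}
In both cases all derivatives of $u$ and $\nabla p$ are bounded, see \cite{KNSS} and \cite[Theorem 1.3]{BS}.

It is conjectured in \cite{SS} that every mild bounded ancient solution in $\R^3_+$ is zero. This is not known even for planar flows. For those, it has been proved under Type I decay in time together with a sign condition on the vorticity \cite{GHM}, and under a bound on the total kinetic energy \cite{S1}. The paper \cite{SS} also contains a regularity criterion: there is no blow-up if
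\begin{equation}\label{crit}
|v(x,t)|\le\frac K{|x_3|}
\end{equation}
with a sufficiently small $K$.

Our aim is to find out what (\ref{crit}) implies when $K$ is arbitrary. The bound is scale invariant, but its right-hand side is not even locally integrable, and it requires no decay along the plane $x_3=0$. It therefore leaves room for a thin layer near this plane in which the Reynolds number and the scaled energy are unbounded. Our main result says that no such layer exists.

\begin{theorem}\label{T1}
Let $\Omega=\R^3_+$ or $\R^3$. For every $K>0$ there is a constant $C(K)$ with the following properties.

(i) If a mild bounded ancient solution $u$ satisfies (\ref{crit}), then
\begin{equation}\label{morrey}
\frac1r\int_{B(x_0,r)\cap\Omega}|u(x,t)|^2dx\le C(K)
\end{equation}
for all $x_0\in\overline\Omega$, $r>0$ and $t<0$.

(ii) Let a strong solution $v$ satisfy (\ref{crit}) for $t_0<t<T$, and let $t_0<t_1<T$. Then there is $r_0>0$ such that $v$ satisfies (\ref{morrey}) for all $x_0\in\overline\Omega$, $r<r_0$ and $t_1<t<T$.
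\end{theorem}

So any singularity obeying (\ref{crit}) is of Type I, in the sense of bounded scaled energy used in \cite{S2,S3}. In particular, a boundary singularity of Type II cannot be produced by the boundary layer alone: $x_3|v|$ has to be unbounded as well. Estimates like (\ref{morrey}) were known under the bound $|v|\le K/\sqrt{T-t}$, see \cite{SS09} for the interior case and \cite{BP} for the half space. That bound misses $L_2(L_\infty)$ only by a logarithm.

We next turn to the conjecture. For $h>0$, let
$$\Lambda(h)=\{x\in\Omega:\ h<|x_3|<2h\}.$$
For an ancient solution in $\R^3_+$, define the Reynolds number at height $h$ by
$$\mathcal R(h)=h\inf_{c\in\R^3}\ \sup_{\Lambda(h)\times]-\infty,0[}|u-c| .$$
No smallness of the vector $c$ is required. Thus the next theorem also covers boundary layers under a uniform stream of any speed.

\begin{theorem}\label{T2}
There is an absolute constant $\varepsilon>0$ such that a mild bounded ancient solution $u$ in $\R^3_+$ vanishes in each of the following cases:

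(a) $\liminf_{h\to\infty}\mathcal R(h)<\varepsilon$;

(b) $\limsup_{h\to\infty}\mathcal R(h)<\infty$ and $u$ does not depend on $x_2$;

(c) $\limsup_{h\to\infty}\mathcal R(h)<\infty$ and $u$ is steady or periodic in time.
\end{theorem}

In (b) we assume no sign of the vorticity, no decay in time and no decay along the wall. We do not settle the conjecture itself. What remains open is the case of unbounded $\mathcal R$, and the genuinely three-dimensional Type I case, to which Theorem \ref{T1} reduces the case of bounded $\mathcal R$.

For axially symmetric flows in $\R^3$, the bound $|v|\le K/|x'|$ is known to prevent blow-up for every $K$, see \cite{CSTY,KNSS,SS09}. Theorem \ref{T1} gives the counterpart in the axial variable.

\begin{theorem}\label{T3}
Let $v$ be a strong solution in $\R^3$ with finite energy, axially symmetric with respect to the $x_3$-axis and with arbitrary swirl. If (\ref{crit}) holds for $t_0<t<T$ with some $K$, then $v$ does not blow up at $T$.
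\end{theorem}

Finally, the smallness condition of \cite{SS} needs to be checked at one height only. This follows from a maximum principle whose constant does not depend on the size of the solution.

\begin{pro}\label{P1}
Let $\Omega=\R^3_+$ or $\R^3$. There are absolute constants $\varepsilon_0>0$ and $C$ such that the following holds for $0<\delta\le\varepsilon_0$.

(i) If a mild bounded ancient solution satisfies $|u|\le\delta/h$ in $\Lambda(h)\times]-\infty,0[$ for one $h>0$, then $|u|\le C\delta/h$ for $|x_3|\le h$ and $t<0$.

(ii) Let $v$ be a strong solution and $0<t_0<t_1<T$. There is $h_0>0$ such that, if $|v|\le\delta/h$ in $\Lambda(h)\times]t_0,T[$ for one $h<h_0$, then $|v|\le C\delta/h$ for $|x_3|\le h$ and $t_1<t<T$.
\end{pro}

The proofs work in a slab whose faces lie in $\Lambda(h)$ or on the wall. There are two difficulties. First, a bound for the velocity in $\Lambda(h)$ gives no control of the pressure there, since it allows potential flows that oscillate arbitrarily fast in time. We remove these flows, and the Stokes layers they create on the wall, by an explicit construction. Second, the flux of energy along the slab is exactly critical when the slab has two unbounded directions. We control it by an induction that runs from infinitely large horizontal scales down to the thickness of the slab.

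Lifting boundary data and then using a uniqueness argument is an idea of Albritton, Barker and Prange \cite{ABP}; see \cite{Li} for a version at the boundary. Energy estimates for non-decaying flows in channels go back to Ladyzhenskaya and Solonnikov \cite{LS}, and to Zelik \cite{Z} in the time-dependent case.

\section{Preliminaries}

Let $H=3/2$ and
$$S=\{x\in\Omega:\ |x_3|<H\},\qquad \Sigma=S\times]-\infty,0].$$
Let $b$ be the height of the lower face of $S$. Thus $b=0$ in the \emph{wall case} $\Omega=\R^3_+$ and $b=-H$ in the \emph{free case} $\Omega=\R^3$. We consider the Stokes system
\begin{equation}\label{stokes}
\partial_tw-\Delta w+\nabla\pi=f,\qquad\dv w=0\quad\text{in }\Sigma
\end{equation}
with the boundary conditions
\begin{equation}\label{BC}
\begin{array}{lll}
w'=0,\ \ \pi=0&\text{for }x_3=H,&\\
w=0&\text{for }x_3=b&\text{(wall case)},\\
w_3=0,\ \ \partial_3w'=0&\text{for }x_3=b&\text{(free case)}.
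\end{array}
\end{equation}
By incompressibility, $\partial_3w_3=0$ for $x_3=H$. Prescribing the pressure on the upper face excludes Poiseuille flows.

An \emph{$L$-box} is a set $\{x\in S:|x'-x_0'|<L\}\times]t_0-1,t_0[$ with $t_0\le0$ and $L\ge1$. We denote by $\|f\|_{r,L}$ the supremum of the $L_r$-norms of $f$ over all $L$-boxes. Clearly $\|f\|_{r,2L}\le C\|f\|_{r,L}$. The following lemma is proved in Appendix I.

\begin{lemma}\label{lin}
For $1<r<\infty$ there are $L_0(r)$ and $C(r)$ such that, for $L\ge L_0(r)$, every solution of (\ref{stokes}), (\ref{BC}) satisfies
\begin{equation}\label{linest}
\big\|\,|\partial_tw|+|w|+|\nabla w|+|\nabla^2w|+|\pi|+|\nabla\pi|\,\big\|_{r,L}\le C(r)\|f\|_{r,L},
\end{equation}
provided the left-hand side is finite. For $f\in L_\infty(\Sigma)$ there is exactly one such solution $w=\mathcal Sf$ with $r=6$, and
\begin{equation}\label{Linf}
\|\mathcal Sf\|_\infty+\|\nabla\mathcal Sf\|_\infty\le C\|f\|_\infty .
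\end{equation}
\end{lemma}

Put $d=x_3$ in the wall case and $d=1$ in the free case. Under (\ref{BC}), each component of $w$ vanishes on at least one face of $S$. Hence on every vertical segment
\begin{equation}\label{hardy}
\sup_{x_3}|w|^2+\int_b^H\frac{|w|^2}{d^2}\,dx_3\le C\int_b^H|\partial_3w|^2dx_3 .
\end{equation}
For a vector field $U$ on $\Sigma$ we set
$$\mathcal N(U)=\sup_\Sigma\big(|U|+|\nabla'U|+d\,|\partial_3U|\big),$$
so that
\begin{equation}\label{conv}
|w\cdot\nabla U|\le C\mathcal N(U)\,|w|/d .
\end{equation}
Suppose $U$ is divergence free and, in the wall case, vanishes on the wall. Then $|U_3|\le C\mathcal N(U)\,d$, and so
\begin{equation}\label{UU}
|U\cdot\nabla U|\le C\mathcal N(U)^2 .
\end{equation}

Our last tool is an energy estimate. Let $E_z(L)$ be the supremum, over all $L$-boxes, of
$$\sup_t\int|z|^2dx+\iint|\nabla z|^2dx\,dt .$$
Then $E_z(L)\le E_z(2L)\le CE_z(L)$. By a \emph{weight of size $L$} we mean a function $\varphi=\varphi_0((x'-x_0')/L)$. Here $\varphi_0\ge0$ is a fixed smooth function, equal to one in the unit disc and supported in the disc of radius two.

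\begin{lemma}\label{energy}
Let $u$ be a bounded smooth divergence-free field in $\overline\Sigma$. Let $(z,\pi)$ solve (\ref{stokes}), (\ref{BC}) with $f=g-u\cdot\nabla z$, and let the left-hand side of (\ref{linest}) be finite for $r=6$. Suppose that, for all weights of size $L$ and almost all times,
\begin{equation}\label{absorb}
2\int_S\varphi|g||z|+\int_{\partial S}\varphi|u_3||z|^2\le\int_S\varphi|\nabla z|^2+\beta L^2 .
\end{equation}
Then
\begin{equation}\label{enest}
E_z(L)\le C\beta L^2+\frac CL\big\|(1+|u|)|z|^2+|\pi||z|\big\|_{1,L}.
\end{equation}
\end{lemma}

\textsc{Proof} Multiply the equation by $2\varphi z$. By (\ref{BC}), the quantities $z\cdot\partial_3z$ and $\pi z_3$ vanish on $\partial S$. Hence
$$\frac d{dt}\int_S\varphi|z|^2+2\int_S\varphi|\nabla z|^2=2\int_S\varphi\,g\cdot z-\int_{\partial S}\varphi\,(u\cdot n)|z|^2+G(t),$$
where
$$G(t)=\int_S\big(|z|^2(\Delta\varphi+u\cdot\nabla\varphi)+2\pi z\cdot\nabla\varphi\big).$$
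By (\ref{absorb}) and (\ref{hardy}), the bounded function $Y=\int\varphi|z|^2$ satisfies
$$Y'+cY+\frac12\int_S\varphi|\nabla z|^2\le\beta L^2+|G|$$
with an absolute $c>0$. The integral of $|G|$ over a unit time interval is bounded by the last term of (\ref{enest}). We integrate from $-\infty$ with the factor $e^{ct}$ to bound $Y$, and then over a unit time interval to bound the gradient. $\Box$

\section{Scaling}

Let $u$ be a mild bounded ancient solution. We replace it by $h\,u(hx,h^2t)$ and put $F=0$.

Let $v$ be a strong solution and $0<t_0<t_1<t_*<T$. Take a smooth function $0\le\zeta(t)\le1$ that vanishes for $t\le t_0$ and equals one for $t\ge t_1$. Then $\zeta v$ and $\zeta q$ solve the Navier--Stokes equations on $]-\infty,T[$ with the force
$$f_0=\zeta'v+(\zeta^2-\zeta)\,v\cdot\nabla v .$$
All derivatives of $f_0$ are bounded. We put
$$u(x,t)=h\,(\zeta v)(hx,t_*+h^2t),\qquad F(x,t)=h^3f_0(hx,t_*+h^2t).$$
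Each derivative of $F$ tends to zero uniformly as $h\to0$, independently of $t_*$.

In both situations we obtain a solution of
\begin{equation}\label{NSF}
\partial_tu+u\cdot\nabla u-\Delta u+\nabla p=F,\qquad\dv u=0,\qquad u|_{\partial\Omega}=0
\end{equation}
in $\Omega\times]-\infty,0]$, and all derivatives of $u$, $\nabla p$ and $F$ are bounded. The sizes of these bounds will not enter the final estimates. Throughout Sections 3--5 we consider such a solution and assume that, for some $\delta>0$,
\begin{equation}\label{layer}
|u|\le\delta\ \text{ in }\Lambda(1)\times]-\infty,0],\qquad|\nabla^kF|\le\delta\ \text{ for }0\le k\le10 .
\end{equation}

In this section $O(\delta)$ denotes a quantity bounded by $c(\delta)\delta$, where $c$ is a non-decreasing function that does not depend on the solution. We use Serrin's interior estimates \cite{Se}, which come from the vorticity equation and do not involve the pressure; see also \cite[Appendix]{CSTY}. They give $\nabla^ku=O(\delta)$ for $k\le8$ and $5/4\le|x_3|\le7/4$. In this region, therefore,
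\begin{equation}\label{R}
\partial_tu+\nabla p=R:=\Delta u-u\cdot\nabla u+F,\qquad\nabla^kR=O(\delta)\quad(k\le6).
\end{equation}
We have no such bound for $\partial_tu$ and $\nabla p$ separately. The next lemma shows that none is needed.

\begin{lemma}\label{lift}
There are a divergence-free field $U$ and a function $P$ such that $w=u-U$ and $\pi=p-P$ satisfy (\ref{BC}) and
\begin{equation}\label{weq}
\partial_tw-\Delta w+\nabla\pi=F_1-u\cdot\nabla w-w\cdot\nabla U\quad\text{in }\Sigma,
\end{equation}
where
\begin{equation}\label{Ubound}
\mathcal N(U)=O(\delta),\qquad F_1=O(\delta).
\end{equation}
Moreover, $w$, $\nabla w$, $\nabla^2w$, $\partial_tw$, $\pi$ and $\nabla\pi$ are bounded.
\end{lemma}

\textsc{Proof} Equation (\ref{weq}) holds with
$$F_1=F-(\partial_tU-\Delta U+\nabla P)-U\cdot\nabla U .$$
By (\ref{UU}), it is enough to satisfy the boundary conditions and the estimates
\begin{equation}\label{goal}
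\mathcal N(U)=O(\delta),\qquad\partial_tU-\Delta U+\nabla P=O(\delta).
\end{equation}

\emph{The upper face.} Let
$$(Ja)(t)=\int_0^\infty e^{-\tau}a(t-\tau)\,d\tau .$$
Then $\partial_tJa=J\partial_ta=a-Ja$. Normalise the pressure by $p(0,0,H,t)=0$, and put
$$\phi=-Jp|_{x_3=H},\qquad e=J(u'+R')|_{x_3=H}.$$
By (\ref{R}),
\begin{equation}\label{top}
\nabla'\phi+e=u',\qquad-(1+\partial_t)\phi=p\qquad\text{for }x_3=H .
\end{equation}
The functions $\nabla'\phi$, $e$ and $\partial_te$ are $O(\delta)$, together with their horizontal derivatives up to order six.

Let $\phi^0(\cdot,t)$ be the harmonic function in $S$ such that $\phi^0-\phi$ is bounded and
$$\phi^0=\phi\ \text{ for }x_3=H,\qquad\partial_3\phi^0=u_3\ \text{ for }x_3=b .$$
We apply the maximum principle, with a barrier quadratic in $x_3$, and the Schauder estimates to $\phi^0-\phi$. This gives $\nabla\phi^0,\nabla^2\phi^0=O(\delta)$. For any harmonic $\Phi$, the pair $\nabla\Phi$, $-(1+\partial_t)\Phi$ solves the Stokes system with the force $-\nabla\Phi$. Such a pair therefore satisfies (\ref{goal}) as soon as $\nabla\Phi,\nabla^2\Phi=O(\delta)$, however $\Phi$ depends on time.

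\emph{The free case.} Let $\gamma=(\partial_3u'-\nabla'u_3)|_{x_3=-H}$. By (\ref{R}), $\partial_t\gamma=\partial_3R'-\nabla'R_3$. So $\gamma$ and $\partial_t\gamma$ are $O(\delta)$, together with five horizontal derivatives. Put
$$\Psi=(x_3+H)\,e+\tfrac12\big((x_3-H)^2-4H^2\big)\gamma,$$
$$U=\nabla\phi^0+(\partial_3\Psi,-\dv'\Psi),\qquad P=-(1+\partial_t)\phi^0 .$$
For $x_3=H$ we have $U'=u'$ and $P=p$ by (\ref{top}). For $x_3=-H$ we have $U_3=u_3$ and $\partial_3U'=\nabla'u_3+\gamma=\partial_3u'$. The estimates (\ref{goal}) are clear.

\emph{The wall case.} Now $\partial_3\phi^0=0$ on the wall, and we have to remove the slip velocity $s=\nabla'\phi^0|_{x_3=0}$. By even reflection and interior estimates, all horizontal derivatives of $s$ are $O(\delta)$. For $y>0$ define
$$(G_ya)(t)=\int_0^\infty\frac{y\,e^{-\tau-y^2/4\tau}}{\sqrt{4\pi\tau^3}}\,a(t-\tau)\,d\tau,\qquad
(Ia)(t)=\int_0^\infty\frac{e^{-\tau}}{\sqrt{\pi\tau}}\,a(t-\tau)\,d\tau,$$
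and let $G_0$ be the identity. The Laplace transforms of these kernels are $e^{-y\sqrt{1+\lambda}}$ and $(1+\lambda)^{-1/2}$. Hence
$$I^2=J,\qquad\partial_yG_yI=-G_y,\qquad\partial_y^2G_y=(1+\partial_t)G_y .$$
The operators $I$, $G_y$ and $y\,\partial_yG_y$ are bounded on $L_\infty$, uniformly in $y$. For $1/2\le y\le1$, so are all derivatives of $G_y$ in $y$ and $t$.

Fix a smooth function $\chi(x_3)$, equal to one for $x_3\le1/2$ and to zero for $x_3\ge1$. For a horizontal field $a(x',t)$ put
$$B[a]=(\partial_3\Psi,-\dv'\Psi),\qquad\Psi=\chi(x_3)\,G_{x_3}Ia .$$
This field is divergence free, vanishes near the upper face, and
\begin{equation}\label{Btrace}
B[a]=(-a,\,-I\dv'a)\qquad\text{for }x_3=0 .
\end{equation}
For $x_3\le1/2$ we have $(\partial_t-\Delta)B[a]=-(1+\Delta')B[a]$. Consequently, if $a$ and its horizontal derivatives are $O(\delta)$, then $B[a]$ satisfies (\ref{goal}) with zero pressure.

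The field $B[s]$ removes the slip but creates a normal velocity on the wall. We correct it by a second potential flow and a second layer. Let $\psi$ be the bounded harmonic function in $S$ with $\psi=0$ for $x_3=H$ and $\partial_3\psi=\dv's$ for $x_3=0$. All its spatial derivatives are $O(\delta)$. Put $\phi^1=I\psi$ and $\sigma=\nabla'\psi|_{x_3=0}$. By (\ref{Btrace}), the trace of
$$\nabla\phi^0+B[s]+\nabla\phi^1+B[I\sigma]$$
on the wall is $(0,-J\dv'\sigma)$. The time derivative of this remaining error is $O(\delta)$, so it can be lifted directly. The field
$$Z=\Big(\frac{x_3}H\,e,\ \ J\dv'\sigma-\frac{x_3^2}{2H}\dv'e\Big)$$
is divergence free and satisfies (\ref{goal}) with zero pressure. Put
$$U=\nabla\phi^0+B[s]+\nabla\phi^1+B[I\sigma]+Z,\qquad P=-(1+\partial_t)(\phi^0+\phi^1).$$
Then $U=0$ on the wall and (\ref{goal}) holds. Since $\phi^1=0$ for $x_3=H$, (\ref{top}) gives $U'=u'$ and $P=p$ there.

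\emph{Boundedness.} All the operations above commute with $\partial_t$, and all derivatives of $u$ and $\nabla p$ are bounded. Normal derivatives of the layers can be traded for time derivatives by the identities for $G_y$. Hence $w$, $\nabla w$, $\nabla^2w$, $\partial_tw$ and $\nabla\pi$ are bounded. So is $\pi$, because it vanishes on the upper face. $\Box$

\section{Small Reynolds number}

\begin{pro}\label{small}
There are absolute constants $\varepsilon_0>0$ and $C$ such that (\ref{layer}) with $\delta\le\varepsilon_0$ implies $|u|\le C\delta$ in $\Sigma$.
\end{pro}

\textsc{Proof} We construct a small solution of the problem for $w$ and show that it coincides with $w$.

Let $X$ be the space of fields $\bar w$ on $\Sigma$ with the norm $\|\bar w\|_X=\|\bar w\|_\infty+\|\nabla\bar w\|_\infty$. In the wall case we require $\bar w=0$ on the wall. Then $|\bar w|/d\le\|\bar w\|_X$. By (\ref{Linf}), (\ref{conv}) and (\ref{Ubound}), for small $\delta$ the map
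$$\bar w\mapsto\mathcal S\big(F_1-(U+\bar w)\cdot\nabla\bar w-\bar w\cdot\nabla U\big)$$
is a contraction in a ball of radius $C\delta$ in $X$. Let $\bar w$ be its fixed point and $\bar u=U+\bar w$. Then $\mathcal N(\bar u)\le C\delta$.

The difference $z=w-\bar w=u-\bar u$, together with the difference $\pi_z$ of the pressures, satisfies (\ref{BC}) and
$$\partial_tz-\Delta z+\nabla\pi_z=-u\cdot\nabla z-z\cdot\nabla\bar u .$$
We have $|u_3|\le\delta$ on $\partial S$. By (\ref{hardy}) and (\ref{conv}), the left-hand side of (\ref{absorb}) with $g=-z\cdot\nabla\bar u$ is at most $C\delta\int\varphi|\nabla z|^2$. So Lemma \ref{energy} applies with $\beta=0$ if $\varepsilon_0$ is small.

Let $M=1+\sup|u|$. Lemma \ref{lin} with $r=2$ gives $\|\pi_z\|_{2,L}\le CME_z(L)^{1/2}$ for $L\ge L_0(2)$. Hence
$$E_z(L)\le\frac{CM}L\,E_z(L).$$
Since $E_z(L)$ is finite, taking $L$ large gives $z=0$. Thus $u=\bar u$. $\Box$

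\medskip
\textsc{Proof of Proposition \ref{P1}} Rescale as in Section 3 and apply Proposition \ref{small}. In (ii), the condition on $F$ in (\ref{layer}) holds for $h<h_0$, with $h_0$ independent of $t_*$. We then let $t_*\to T$. $\Box$

\medskip
The following lemma, proved in Appendix II, excludes a uniform stream above the boundary layer.

\begin{lemma}\label{mean}
Let $u$ be a mild bounded ancient solution in $\R^3_+$ with $\liminf_{h\to\infty}\mathcal R(h)<\infty$. Then $|u|\le2\mathcal R(h)/h$ in $\Lambda(h)\times]-\infty,0[$ for every $h>0$.
\end{lemma}

\textsc{Proof of Theorem \ref{T2}(a)} Take $\varepsilon=\varepsilon_0/2$. By Lemma \ref{mean} and Proposition \ref{P1}, there is a sequence $h_k\to\infty$ such that $|u|\le C\varepsilon_0/h_k$ for $x_3\le h_k$. Hence $u=0$. $\Box$

\section{Bounded Reynolds number}

\begin{pro}\label{large}
Let $K\ge1$. Assume (\ref{layer}) with $\delta=K$, and assume $|u|\le K/|x_3|$ in $\Sigma$. Then, for all $x_0'\in\R^2$ and $t\le0$,
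\begin{equation}\label{unit}
\int_{x\in S,\ |x'-x_0'|<1}|u(x,t)|^2dx\le C(K),\qquad\|u\|_{10/3,1}\le C(K).
\end{equation}
\end{pro}

\textsc{Proof} In this proof $C_K,C_1,C_2,C_3$ depend only on $K$. Let $w$ be as in Lemma \ref{lift}, and let $E(L)=E_w(L)$, which is finite. Since $|U|\le C_K$, for every $0<\theta\le1$ we have
\begin{equation}\label{away}
|w|\le C_K/\theta\qquad\text{for }|x_3|\ge\theta .
\end{equation}
Near the plane $x_3=0$ we use (\ref{hardy}) instead:
\begin{equation}\label{near}
\int_{|x_3|<\theta}|w|^2dx_3\le C\theta\int_b^H|\partial_3w|^2dx_3 .
\end{equation}

\emph{Step 1: the energy inequality.} We check (\ref{absorb}) for $g=F_1-w\cdot\nabla U$. By (\ref{away}), the boundary term is at most $C_KL^2$. By (\ref{hardy}), (\ref{conv}) and (\ref{Ubound}),
$$2\int_S\varphi|g||w|\le\frac12\int_S\varphi|\nabla w|^2+C_K\int_S\varphi|w|^2+C_KL^2 .$$
By (\ref{away}) and (\ref{near}),
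$$\int_S\varphi|w|^2\le C\theta\int_S\varphi|\nabla w|^2+C_K\theta^{-2}L^2 .$$
A suitable $\theta$, depending only on $K$, gives (\ref{absorb}) with $\beta=C_K$. Therefore
\begin{equation}\label{step1}
E(L)\le C_KL^2+\frac CL\big\|(1+|u|)|w|^2+|\pi||w|\big\|_{1,L}.
\end{equation}

\emph{Step 2: the horizontal flux.} Put
$$y(L)=\|u\|_{3,L}+L^{2/3}.$$
The Sobolev inequalities hold on the spatial sections of $L$-boxes with constants independent of $L\ge1$. Hence
\begin{equation}\label{sob}
\|w\|_{3,L}+\|w\|_{10/3,L}\le CE(L)^{1/2},
\end{equation}
and so $\|(1+|u|)|w|^2\|_{1,L}\le Cy(L)E(L)$.

An $L$-box has volume at most $CL^2$. By H\"older's inequality, (\ref{hardy}) and (\ref{conv}), the right-hand side of (\ref{weq}) satisfies
$$\|F_1-u\cdot\nabla w-w\cdot\nabla U\|_{6/5,L}\le C_K\big(L^{5/3}+y(L)E(L)^{1/2}\big).$$
Let $L\ge L_0(6/5)$. By Lemma \ref{lin} and the embedding $W^1_{6/5}\subset L_2$, the same quantity bounds the norm of $\pi$ in $L_{6/5}(L_2)$ on every $L$-box. The norm of $w$ in $L_6(L_2)$ is at most $E(L)^{1/2}$. Since $L^{5/3}\le Ly(L)$, we obtain
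$$\|\pi w\|_{1,L}\le C_Ky(L)\big(E(L)+L^2\big).$$
Thus (\ref{step1}) becomes
\begin{equation}\label{key}
E(L)\le C_1L^2+C_1\frac{y(L)}L\big(E(L)+L^2\big).
\end{equation}
In particular, with $C_2=2C_1+1$ and for $L\ge L_0(6/5)$,
\begin{equation}\label{imp}
\frac{y(L)}L\le\frac1{2C_1}\quad\Longrightarrow\quad E(L)\le C_2L^2 .
\end{equation}

\emph{Step 3: descent.} The bound $E(L)\le C_2L^2$ and (\ref{sob}) show only that $y(L)/L$ is bounded, not that it is small. Smallness comes from a second use of (\ref{away}) and (\ref{near}), with a new and smaller $\theta$. On the part of an $L$-box where $|x_3|<\theta$,
$$\|w\|_{L_3}\le\|w\|_{L_2}^{1/6}\|w\|_{L_{10/3}}^{5/6}\le C\theta^{1/12}E(L)^{1/2}.$$
On the remaining part we use (\ref{away}). This gives
\begin{equation}\label{y}
y(L)\le C_3\big(\theta^{1/12}E(L)^{1/2}+\theta^{-1}L^{2/3}\big)
\end{equation}
for every $0<\theta\le1$. The constants $C_1$, $C_2$, $C_3$ do not depend on this $\theta$. Choose first $\theta$ and then $L_1\ge L_0(6/5)$, both depending only on $K$, so that
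$$C_3\big(2\theta^{1/12}C_2^{1/2}+\theta^{-1}L_1^{-1/3}\big)\le\frac1{2C_1}.$$
Suppose that $L\ge L_1$ and $E(2L)\le C_2(2L)^2$. Then $E(L)\le4C_2L^2$. By (\ref{y}) the premise of (\ref{imp}) holds, and so $E(L)\le C_2L^2$.

It remains to start the induction. Since $u$ is bounded, $y(L)\le C(1+\sup|u|)L^{2/3}$. Hence the premise of (\ref{imp}) holds for $L=2^jL_1$ with some large $j$. Descending in $j$, we arrive at $E(L_1)\le C_2L_1^2$, in which $\sup|u|$ no longer appears. Together with (\ref{sob}) and $|U|\le C_K$, this proves (\ref{unit}). $\Box$

\medskip
\textsc{Proof of Theorem \ref{T1}} We may assume $K\ge1$. If the distance from $x_0$ to the plane $x_3=0$ is at least $2r$, then (\ref{morrey}) follows directly from (\ref{crit}). Otherwise $B(x_0,r)$ lies in $\{|x'-x_0'|<h,\ |x_3|<h\}$ with $h=3r$. We rescale as in Section 3, which preserves (\ref{crit}), and apply Proposition \ref{large}. In (ii) we may assume $t_0>0$. The condition on $F$ then holds for all small $h$, and we take $t_*=t$. $\Box$

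\medskip
\textsc{Proof of Theorem \ref{T2}(b), (c)} By Lemma \ref{mean} and the boundedness of $u$, the bound (\ref{crit}) holds with some $K$.

(c) Scaling back the second estimate in (\ref{unit}) gives, for all $h>0$,
$$\int_{-h^2}^0\int_{B(0,h)\cap\R^3_+}|u|^{10/3}dx\,dt\le C(K)h^{5/3}.$$
If $u$ is non-zero and periodic in time, the left-hand side is at least $ch^2$ for large $h$. This is impossible.

(b) Since $u$ does not depend on $x_2$, letting $r\to\infty$ in (\ref{morrey}) gives
$$\sup_{t<0}\int_0^\infty\!\!\int_{-\infty}^\infty|u|^2dx_1dx_3<\infty .$$
We check that the pressure does not depend on $x_2$ either. For each $a\in\R$, the even extension of $p^1(x+ae_2,t)-p^1(x,t)$ is harmonic and belongs to $BMO$, so it is constant in $x$. Thus $\partial_2p^1$ is constant in $x$, and it vanishes because $p^1\in BMO$. By the equation, $\nabla p$ does not depend on $x_2$. Hence $\partial_2p^2$ is constant in $x$, and it vanishes by (\ref{p2}).

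Consequently $(u_1,u_3)$ is a mild bounded ancient solution in the half plane with bounded kinetic energy. Seregin's theorem \cite[Theorem 1.1]{S1} states that such a solution is zero. The odd extension of $u_2$ is then a bounded ancient solution of the heat equation, so $u_2=0$ as well. $\Box$

\medskip
\textsc{Proof of Theorem \ref{T3}} The solution is a suitable weak solution up to the time $T$. By the theory of \cite{CKN}, it remains bounded for large $|x|$, and its singular points at time $T$ form a set of zero one-dimensional Hausdorff measure. By symmetry, these points lie on the axis. By (\ref{crit}), they lie in the plane $x_3=0$. So only $(0,T)$ can be singular. Theorem \ref{T1} gives
$$\limsup_{r\to0}\ \sup_{T-r^2<t<T}\ \frac1r\int_{B(0,r)}|v(x,t)|^2dx<\infty .$$
Seregin \cite{S2} proved that an axially symmetric suitable weak solution with this property is regular at $(0,T)$. Hence $v$ remains bounded as $t\to T$. $\Box$

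\section{Appendix I}

\textsc{Proof of Lemma \ref{lin}} We start with the global estimate. Let $f\in L_r(\Sigma)$ vanish for large negative times. Then (\ref{stokes}), (\ref{BC}) has a unique strong solution that vanishes for these times, and
\begin{equation}\label{global}
\big\|\,|\partial_tw|+|w|+|\nabla w|+|\nabla^2w|+|\pi|+|\nabla\pi|\,\big\|_{L_r(\Sigma)}\le C(r)\|f\|_{L_r(\Sigma)} .
\end{equation}
To see this, extend $w'$, $f'$ and $\pi$ oddly, and $w_3$ and $f_3$ evenly, across $x_3=H$. This is a symmetry of the Stokes system, and solutions with this symmetry correspond exactly to solutions that satisfy the first line of (\ref{BC}).

In the wall case we obtain the Dirichlet problem in the layer $0<x_3<2H$. The Stokes operator in a layer is invertible in $L_r$ \cite{AS} and has bounded imaginary powers of arbitrarily small angle \cite{Ab}. By the Dore--Venni theorem it has maximal $L_r$-regularity on the half line. This bounds all the terms in (\ref{global}) except $\pi$.

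In the free case we also extend $w'$, $f'$ and $\pi$ evenly, and $w_3$ and $f_3$ oddly, across $x_3=-H$. The resulting functions change sign under the shift by $4He_3$. Their vertical frequencies are therefore bounded away from zero, and the same bounds follow from the Marcinkiewicz multiplier theorem.

In both cases $\pi$ is bounded by $\partial_3\pi$ in $L_r$, since it vanishes on the upper face. This proves (\ref{global}).

We now localise. Let $\mathcal X$ denote the left-hand side of (\ref{linest}). Fix an $L$-box with parameters $x_0'$, $t_0$, and a number $\tau\ge1$. Take a smooth function $\eta(x',t)$ that equals one on the box and vanishes for $|x'-x_0'|>2L$ and for $t<t_0-2\tau$. We choose it so that each derivative in $x'$ gains a factor $1/L$ and each derivative in $t$ gains a factor $1/\tau$. Put
$$m=\int_b^{x_3}w'\,dx_3,\qquad\widetilde w=\eta w-(\nabla'\eta\cdot m)\,e_3,\qquad\widetilde\pi=\eta\pi .$$
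Then $\widetilde w$ is divergence free, and $(\widetilde w,\widetilde\pi)$ satisfies (\ref{BC}). It solves (\ref{stokes}) with the force $\eta f$ plus terms that contain a derivative of $\eta$ multiplied by one of $w$, $\nabla w$, $\pi$, $m$, $\partial_tm$, $\nabla m$, $\nabla^2m$. The norm $\|\cdot\|_{r,L}$ of each of these functions is at most $C\mathcal X$. For $t\le t_0$, the support of $\eta$ is covered by $C\tau$ boxes. Applying (\ref{global}) on $]-\infty,t_0]$ and taking the supremum over all boxes, we get
$$\mathcal X\le C\tau^{1/r}\|f\|_{r,L}+C\tau^{1/r}\Big(\frac1\tau+\frac1L\Big)\mathcal X .$$
Since $r>1$, we can choose $\tau$ and then $L_0(r)$ so that the last term is absorbed. This proves (\ref{linest}), and with it uniqueness.

For bounded $f$, we solve the problem with $f$ cut off to the set $\{|x'|<n,\ t>-n\}$. We use (\ref{linest}) with $r=6$ and $L=L_0(6)$, and pass to a weak limit as $n\to\infty$. Estimate (\ref{Linf}) follows from the parabolic embedding theorem, because $6>5$. $\Box$

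\section{Appendix II}

\textsc{Proof of Lemma \ref{mean}} In this section constants may depend on $u$.

\emph{The pressure.} Extend $p$ and $u'$ evenly, and $u_3$ oddly, to $\R^3$. On the wall we have $\partial_3p=\partial_3^2u_3=-\dv'\tau$, where $\tau=\partial_3u'|_{x_3=0}$ is bounded. Hence
\begin{equation}\label{lap}
\Delta p=-\dv\dv(u\otimes u)-2(\dv'\tau)\,\delta_{\{x_3=0\}} .
\end{equation}
Let $\rho$ be a Schwartz function whose Fourier transform equals one near the origin. Put $\rho_\lambda=\lambda^{-3}\rho(\cdot/\lambda)$ and $p_\lambda=\rho_\lambda*p$. We have $\rho_\lambda-\rho_{2\lambda}=\lambda^2\Delta\kappa_\lambda$ for a Schwartz function $\kappa$. So (\ref{lap}) gives
$$|p_\lambda-p_{2\lambda}|+\lambda|\nabla p_\lambda-\nabla p_{2\lambda}|\le C .$$
Moreover, $\nabla p_\lambda\to0$ pointwise as $\lambda\to\infty$. For $p^1$ this follows from the $BMO$ bound, and for $p^2$ from (\ref{p2}). Since $\nabla p$ is bounded, summation over dyadic scales yields
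\begin{equation}\label{plam}
|\nabla p_\lambda|\le C/\lambda,\qquad|p-p_\lambda|\le C\ln\lambda\qquad(\lambda\ge2).
\end{equation}

\emph{The mean energy balance.} For a bounded function of $(x',t)$, let $\langle\cdot\rangle$ denote the limit, along a fixed free ultrafilter, of its averages over $[-n,n]^2\times[-n,0]$. Derivatives in $x'$ or $t$ of bounded functions have zero mean. For functions with bounded derivatives, the mean commutes with differentiation and integration in $x_3$.

Let $m=\int_0^{x_3}u'\,dx_3$. Then $u_3=-\dv'm$, so $\langle u_3\rangle=0$, and
$$u\cdot\nabla p=\partial_3(m\cdot\nabla'p)-\dv'(m\,\partial_3p).$$
We multiply the equation by $u$, take the mean and integrate from the wall. This gives
$$D(x_3):=\int_0^{x_3}\langle|\nabla u|^2\rangle=\frac12\partial_3\langle|u|^2\rangle-\frac12\langle u_3|u|^2\rangle-\langle m\cdot\nabla'p\rangle .$$
Furthermore,
$$\langle m\cdot\nabla'p\rangle=\langle m\cdot\nabla'p_\lambda\rangle+\langle u_3(p-p_\lambda)\rangle .$$

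Let $h\ge2$, and let $c$ realise the infimum in the definition of $\mathcal R(h)$. Since $\langle u_3\rangle=0$, we have $|c_3|\le\mathcal R(h)/h$. Hence $|u_3|\le2\mathcal R(h)/h$ in $\Lambda(h)$, and also $|m|\le Ch$ there. We average the identity for $D$ over $h<x_3<2h$ and use (\ref{plam}) with $\lambda=h^2$. Since $D$ is non-decreasing,
$$D(h)\le\frac Ch\big(1+\mathcal R(h)\ln h\big).$$
The right-hand side tends to zero along a sequence $h\to\infty$. Therefore $D\equiv0$. By the no-slip condition, $\langle|u|^2\rangle=0$ at every height.

Finally, let $h>0$ be arbitrary and let $c$ be the corresponding vector. For $h<x_3<2h$ we get $|c|=|\langle c-u\rangle|\le\mathcal R(h)/h$. Hence $|u|\le2\mathcal R(h)/h$ in $\Lambda(h)$. $\Box$

\end{document}
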